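\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\bR}{{\bf R}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Riem}{{\rm Riem}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Harmonic functions and integral curvature near quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Chen and Donaldson
\cite{CD}, which says that a manifold resembling a flat quotient
singularity must carry a definite amount of curvature. The proof consists
of one linear estimate for harmonic functions and one blow-up.

Fix integers $n\geq k>2$. For a non-trivial finite subgroup
$\Gamma\subset SO(k)$ acting freely on $S^{k-1}$, let $B_{n,\Gamma}$ denote
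the unit ball about the origin in $\bR^{n-k}\times(\bR^{k}/\Gamma)$. All our
manifolds $X$ are complete, connected and $n$-dimensional, and satisfy
\begin{equation}\label{nc}
 \Vol B(x,r)\geq C^{-1}r^{n}\qquad (x\in X,\ r<\diam X)
\end{equation}
with a fixed constant $C$.

\begin{thm}[Chen--Donaldson]
There are $\delta,\zeta>0$, depending only on $n$ and $C$, with the
following property. If $|\Ric|\leq n-1$ on $X$ and
$d_{GH}(B(x_{0},1),B_{n,\Gamma})<\delta$, then
$$ \int_{B(x_{0},1)}|\Riem|^{k/2}\geq\zeta. $$
\end{thm}

We derive this from a statement in which no group appears. Call a sequence
of pointed manifolds $(X_{i},x_{i})$ satisfying (\ref{nc})
{\it $L^{p}$-flat} if
$$ \diam X_{i}\to\infty,\qquad \sup_{X_{i}}|\Ric|\to0,\qquad
   \int_{B(x_{i},R)}|\Riem|^{p}\to0\ \ \mbox{for every }R. $$

\begin{thm}
Let $4\leq k\leq n$. If an $L^{k/2}$-flat sequence converges in the pointed
Gromov-Hausdorff sense to a metric product $Z=\bR^{n-k}\times Y$, then $Z$
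is isometric to $\bR^{n}$.
\end{thm}

Cheeger, Colding and Tian \cite{CCT} obtained Theorem 1 for K\"ahler
metrics, and for many groups $\Gamma$ in the real case, by integrating
characteristic forms over level sets of harmonic maps; see also \cite{Ch}.
To reach every $\Gamma$, Chen and Donaldson construct a retraction from the
gradient flow of a smoothed ``lasso function''. They control the flow by a
rigidity theorem for singular flat spaces, whose proof uses iterated tangent
cones and the codimension 2 analogue of Theorem 1. We need none of these
steps. In particular that analogue, which was already known \cite{CCT,Ch},
is neither used nor reproved here.

Our argument compares two scale-invariant quantities. For a ball $B$ of
radius $r$ and a harmonic function $h$ on $B$, put
$$ E(B)=r^{2}\left(\fint_{B}|\Riem|^{2}\right)^{1/2},\qquad
   N(h,B)=r\,\frac{\fint_{B}|\nabla^{2}h|}{\fint_{B}|\nabla h|}, $$
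where $\fint$ denotes the average and $N=\infty$ if $h$ is constant. Thus
$N$ measures how far $h$ is from being linear, and it is unchanged when $h$
is multiplied by a non-zero constant.

Informally, the idea is this. On a flat space $|\nabla^{2}h|$ is
subharmonic, so a nearly linear harmonic function looks still more linear on
smaller balls. The same holds, up to a small error, as long as $E$ is small.
Now approximate the projection $Z\to\bR^{n-k}$ by a harmonic map. Along a
typical level set $E$ is small at every scale, so the factor $\bR^{n-k}$
persists however far we magnify. Magnify at the smallest scale at which the
level set sees non-Euclidean geometry. The limit is flat where it is smooth
but is not $\bR^{n}$, so it has a singular point. Since it is a product, we
can slide that point onto the level set. Then the scale was not the smallest
after all.

Several ideas here are borrowed. The focus on places where the curvature is
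small at all scales, and on flat limits, comes from \cite{CD}. Blowing up
along a good level set, while renormalising the harmonic map by a matrix, is
the scheme of Cheeger and Naber \cite{CN}, building on Anderson \cite{A}.
Their slicing theorem is for maps to $\bR^{n-2}$ and rests on a difficult
transformation theorem. The later transformation theorems of \cite{CJN,HH}
assume an approximate splitting at all intermediate scales, which is what we
have to prove. Proposition 1 below takes the place of these results. Its
nearest relatives are Cheeger's Hessian estimates under integral curvature
bounds \cite{Ch} and the $L^{1}$ Hessian estimate of Jiang and Naber on neck
regions \cite{JN}, which also exploits the approximate subharmonicity of
$|\nabla^{2}h|$.

We do not appeal to any of those theorems. From the theory of limit spaces
we need only three foundational results, which also underlie \cite{CD}:
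volume convergence, Anderson's regularity theorem and the description of
splittings by harmonic functions. Section 2 recalls these and reduces both
theorems to two propositions, which are proved in Sections 3 and 4.

\section{Set up and strategy}

\subsection{Background}

We write $c$ for positive constants depending only on $n$, and $\omega_{n}$
for the volume of the Euclidean unit ball. If $B=B(x,r)$ then
$\lambda B=B(x,\lambda r)$. We pass to subsequences without changing
notation.

Suppose that $\Ric\geq-(n-1)$, that $B$ has radius $r\leq1$ and that
$0<\lambda\leq1$. Volume comparison gives $\Vol B\leq cr^{n}$ and
$\Vol B\leq c\lambda^{-n}\Vol\lambda B$. The Poincar\'e inequality \cite{B}
gives
\begin{equation}\label{poin}
 \fint_{B}\Big|f-\fint_{B}f\Big|\leq cr\fint_{B}|\nabla f|,
 \quad\mbox{hence}\quad
 \Big|\fint_{\lambda B}f-\fint_{B}f\Big|
 \leq c\lambda^{-n}r\fint_{B}|\nabla f|.
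\end{equation}
The mean value inequality \cite{SC} states that
\begin{equation}\label{mv}
 \sup_{\frac12B}f\leq c\fint_{B}f
 \quad\mbox{if $f\geq0$ and $\Delta f\geq-(n-1)f$ weakly on $B$.}
\end{equation}
By Bochner's formula it applies to $f=|\nabla h|$ when $h$ is harmonic.

Now let $(X_{i},x_{i})$ satisfy (\ref{nc}), with $\diam X_{i}\to\infty$ and
$\kappa_{i}=\sup|\Ric|\to0$, and converge to $Z$. Volume on $Z$ means
$n$-dimensional Hausdorff measure. A {\it splitting sequence} is a sequence
of harmonic maps $u_{i}:B(x_{i},R_{i})\to\bR^{m}$, with $R_{i}\to\infty$ and
$u_{i}(x_{i})$ bounded, such that for each fixed $R$
\begin{equation}\label{split}
 \fint_{B(x_{i},R)}
 \big|\langle\nabla u_{i}^{a},\nabla u_{i}^{b}\rangle-\delta^{ab}\big|\to0
 \qquad(1\leq a,b\leq m).
\end{equation}
The usual definition also asks that, for $h=\alpha\cdot u_{i}$ with
$|\alpha|=1$,
\begin{equation}\label{split2}
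 \sup_{B(x_{i},R)}|\nabla h|\leq1+o(1),\qquad
 \fint_{B(x_{i},R)}|\nabla^{2}h|^{2}\to0.
\end{equation}
These follow from (\ref{split}). For the first, apply (\ref{mv}) on unit
balls to $(|\nabla h|-1)_{+}+\kappa_{i}$. For the second, integrate
Bochner's formula for $\Delta(|\nabla h|^{2}-1)$ against a cut-off function
with bounded Laplacian \cite[Theorem 6.33]{CC1}.

The three results that we quote are as follows.
\begin{itemize}
\item[(V)] (Colding \cite{Co}, Cheeger--Colding \cite[\S5]{CC2}.) If
$z_{i}\to z\in Z$ then $\Vol B(z_{i},r)\to\Vol B(z,r)$ for all $r>0$.
\item[(A)] (Anderson \cite{A}; see \cite[\S7]{CC2}.) There is
$\eta=\eta(n)>0$ such that, if $\Vol B(z,r)\geq(1-\eta)\omega_{n}r^{n}$ for
some $r>0$, then $Z$ is a $C^{1,\alpha}$ Riemannian manifold near $z$, and
there the metrics subconverge in $C^{1,\alpha}$ in harmonic co-ordinates.
\item[(S)] (Cheeger--Colding \cite{CC1}; see the summary in
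\cite[\S1.1]{CN}.) If $Z$ has an isometric factor $\bR^{m}$, a splitting
sequence exists. Conversely, any splitting sequence subconverges, uniformly
on bounded sets, to the first projection of an isometric decomposition
$Z=\bR^{m}\times Y$.
\end{itemize}
We allow $m=0$, in which case all conditions on $u_{i}$ are empty.

\subsection{Two propositions}

The central estimate is the following.

\begin{prop}
There are $\lambda\in(0,1)$ and $\epsilon_{0},K>0$, depending only on $n$,
with the following property. Let $\Ric\geq-(n-1)$ on $X$, let $B\neq X$ be a
ball of radius at most $1$, and let $h$ be harmonic on $B$. If
$N(h,B)\leq\epsilon_{0}$ then
$$ N(h,\lambda B)\leq\tfrac12N(h,B)+K\,E(B). $$
\end{prop}

Given a map $u$ to $\bR^{m}$, say that a ball $B$ of radius $r$ in its
domain is {\it marked} if
$$ \Vol B<(1-\eta)\omega_{n}r^{n}
   \quad\mbox{and}\quad 0\mbox{ lies in the convex hull of }u(B), $$
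with $\eta$ as in (A). Using the convex hull spares us any study of the
level set $u^{-1}(0)$ itself. Being marked is unaffected by rescaling the
metric or by composing $u$ with an invertible linear map.

\begin{prop}
Let $(X_{i},x_{i})$ be an $L^{2}$-flat sequence whose limit is not
$\bR^{n}$, and let $u_{i}$ be a splitting sequence. Along a subsequence there
are points $z_{i}$, at bounded distance from $x_{i}$, such that for each
fixed $r>0$ the ball $B(z_{i},r)$ is marked for all large $i$.
\end{prop}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem 2]
Suppose that $Z\neq\bR^{n}$. Put $m=n-k$ and take a splitting sequence
$u_{i}:B(x_{i},R_{i})\to\bR^{m}$, by (S).

\medskip\noindent{\it Step 1: choice of a level.}
Letting $R_{i}$ grow more slowly if necessary, we may assume that the
measure $|\Riem|^{k/2}\,d\!\Vol$ on $B(x_{i},R_{i})$ has mass at most
$\mu_{i}^{2}$, where $0<\mu_{i}\to0$. Let $\nu_{i}$ be its push-forward by
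$u_{i}$. By the Hardy--Littlewood maximal inequality, the set of
$t\in\bR^{m}$ such that $\nu_{i}(B(t,s))>\mu_{i}s^{m}$ for some $s>0$ has
Lebesgue measure at most $c\mu_{i}$. Choose $t_{i}\to0$ outside this set and
replace $u_{i}$ by $u_{i}-t_{i}$. Then
\begin{equation}\label{level}
 \int_{\{|u_{i}|<s\}}|\Riem|^{k/2}\leq\mu_{i}s^{n-k}
 \qquad\mbox{for all }s>0.
\end{equation}
(When $m=0$ this holds with no choice.)

\medskip\noindent{\it Step 2: choice of a ball.}
Since $k/2\geq2$, the sequence is $L^{2}$-flat. Move the base points to the
points given by Proposition 2. By a diagonal argument there are $s_{i}\to0$
such that $B(x_{i},s_{i})$ is marked. Start from this ball and repeat the
following move for as long as possible: replace the current ball $B(y,r)$ by
a marked ball $B(y',r/2)$ with $d(y,y')\leq\sqrt r$. The centres stay within
$4\sqrt{s_{i}}$ of $x_{i}$. The process stops, because
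$\Vol B(y,r)/\omega_{n}r^{n}\to1$ as $r\to0$, uniformly on compact subsets
of the smooth manifold $X_{i}$. We arrive at marked balls $B(y_{i},r_{i})$,
with $r_{i}\to0$ and $d(x_{i},y_{i})\to0$, such that
\begin{equation}\label{min}
 \mbox{no marked ball of radius $r_{i}/2$ is centred within
 $\sqrt{r_{i}}$ of $y_{i}$.}
\end{equation}

\medskip\noindent{\it Step 3: the intermediate scales.}
Let $r_{i}\leq s\leq1$. By (\ref{split2}) the set $u_{i}(B(y_{i},s))$ has
diameter at most $cs$. Its convex hull contains $0$, so $|u_{i}|\leq cs$ on
$B(y_{i},s)$. H\"older's inequality, (\ref{nc}) and (\ref{level}) give
\begin{equation}\label{energy}
 E(B(y_{i},s))^{k/2}\leq s^{k}\fint_{B(y_{i},s)}|\Riem|^{k/2}\leq cC\mu_{i}.
\end{equation}
We claim that there are $\epsilon_{i}\to0$ such that, for large $i$,
\begin{equation}\label{lin}
 N(\alpha\cdot u_{i},B(y_{i},s))\leq\epsilon_{i}
 \qquad\mbox{for all }\alpha\in\bR^{m}\setminus\{0\},\ s\in[r_{i},1].
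\end{equation}
For $s\in[\lambda,1]$ this follows from (\ref{split}) and (\ref{split2}),
since we may take $|\alpha|=1$. Enlarge $\epsilon_{i}$ so that
$K(cC\mu_{i})^{2/k}\leq\epsilon_{i}/2$. Once $\epsilon_{i}\leq\epsilon_{0}$,
Proposition 1 carries the inequality (\ref{lin}) from $s$ to $\lambda s$,
and the claim follows by induction.

\medskip\noindent{\it Step 4: the blow-up.}
Divide lengths in $X_{i}$ by $r_{i}$, take $y_{i}$ as base point, and write
$B_{R}$ for the ball of radius $R$ about it in the new metric. By
(\ref{energy}) the new sequence is $L^{2}$-flat. A subsequence converges, and
by (V) the limit is not $\bR^{n}$, since $B_{1}$ is marked.

By (\ref{lin}), no $\alpha\cdot u_{i}$ with $\alpha\neq0$ is constant on
$B_{1}$. So there is an invertible matrix $T_{i}$ such that
$v_{i}=T_{i}u_{i}$ satisfies
$$ \fint_{B_{1}}\langle\nabla v_{i}^{a},\nabla v_{i}^{b}\rangle=\delta^{ab}. $$
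We check that $v_{i}$ is a splitting sequence. Fix $R\geq1$, let $h$ be a
component of $v_{i}$, and let $M=\fint_{B_{2R}}|\nabla h|$. By (\ref{poin})
and (\ref{lin}),
$$ M\leq\fint_{B_{1}}|\nabla h|+cR^{n}\epsilon_{i}M
    \leq1+cR^{n}\epsilon_{i}M, $$
so $M\leq2$ for large $i$. Hence $|\nabla h|\leq c$ on $B_{R}$ by
(\ref{mv}), and $\fint_{B_{R}}|\nabla^{2}h|\to0$ by (\ref{lin}). The
gradient of $\langle\nabla v_{i}^{a},\nabla v_{i}^{b}\rangle$ therefore
tends to $0$ in $L^{1}(B_{R})$. This function has average $\delta^{ab}$ on
$B_{1}$, so (\ref{poin}) yields (\ref{split}). Finally $v_{i}(y_{i})$ is
bounded, because $v_{i}(B_{1})$ has bounded diameter and its convex hull
contains $0$.

Proposition 2, applied to $v_{i}$, now provides marked balls of radius $1/2$
at bounded distance from $y_{i}$. In the original metric these are marked
balls for $u_{i}$, of radius $r_{i}/2$, centred at distance $O(r_{i})$ from
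$y_{i}$. This contradicts (\ref{min}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
Every rotation of $\bR^{3}$ has an axis, so $k\geq4$. If the theorem fails
then, for some $k$, there are balls $B(x_{i},1)\subset X_{i}$ and groups
$\Gamma_{i}$ such that both $d_{GH}(B(x_{i},1),B_{n,\Gamma_{i}})$ and
$\int_{B(x_{i},1)}|\Riem|^{k/2}$ tend to $0$. We may assume that
$\Gamma_{i}$ converges in the Hausdorff topology to a closed subgroup $G$.
It is non-trivial, since $SO(k)$ has no small subgroups. The balls then
converge to the unit ball of the cone $Z=\bR^{n-k}\times(\bR^{k}/G)$, with
$x_{i}$ tending to the origin.\footnote{It does not matter whether $d_{GH}$
is required to match centres. If it is not, let $p$ be the limit of $x_{i}$
in the closed unit ball of $Z$. When $n>k$, some unit vector of $\bR^{n-k}$
is at distance at least $(1+|p|^{2})^{1/2}$ from $p$, which forces $p=0$.
When $n=k$ and $|p|<1$, use base points tending to the origin. When $n=k$
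and $|p|=1$, rescale about $x_{i}$: the limit has a half-line as a factor,
which contradicts Theorem 2 equally well.}
Multiplying the metrics by factors which tend to infinity slowly enough, we
obtain an $L^{k/2}$-flat sequence converging to $Z$. By Theorem 2, $Z$ is
isometric to $\bR^{n}$. But let $\xi\in\bR^{n}$ be a unit vector moved by
some $\gamma\in G$. No unit vector is opposite to both $\xi$ and
$\gamma\xi$, so the ray from the origin of $Z$ through $\xi$ does not extend
to a line. This is a contradiction.
\end{proof}

\section{The main estimate}

\subsection{A differential inequality}

The Laplacian of $\nabla^{2}h$ involves derivatives of the curvature. We
keep these in divergence form, so that no bound on them is needed.

\begin{lem}
Let $h$ be harmonic, $S=\nabla^{2}h$ and $w=(|S|^{2}+\tau^{2})^{1/2}$, where
$\tau>0$ is a constant. Then $\Delta w\geq\dv V-f$ for a smooth vector field
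$V$ and a smooth function $f$ with
$$ |V|\leq c|\Riem||\nabla h|,\qquad
   |f|\leq c\tau^{-1}|\Riem|^{2}|\nabla h|^{2}+c|\Riem||S|. $$
\end{lem}

\begin{proof}
Write $*$ for universal bilinear contractions. Commuting derivatives and
using $\Delta h=0$, we have
$\nabla_{l}S_{ij}=\nabla_{i}S_{lj}+\Riem*\nabla h$ and
$\nabla^{l}S_{lj}=\Ric_{jl}\nabla^{l}h$. Apply $\nabla^{l}$ to the first
identity, commute $\nabla^{l}$ with $\nabla_{i}$, and substitute the second.
This gives
$$ \Delta S=\dv P+Q,\qquad P=\Riem*\nabla h,\qquad Q=\Riem*S. $$
Write $(S,\tau)=we$, where $e$ is a unit section of
$(T^{*}X\otimes T^{*}X)\oplus\bR$. Since $|e|=1$,
$$ \langle\Delta S,e\rangle=\langle\Delta(we),e\rangle
   =\Delta w-w|\nabla e|^{2}. $$
Therefore, using $w\geq\tau$,
\begin{align*}
 \Delta w&=\dv\langle P,e\rangle+w|\nabla e|^{2}
           -\langle P,\nabla e\rangle+\langle Q,e\rangle\\
         &\geq\dv\langle P,e\rangle-\frac{|P|^{2}}{4\tau}+\langle Q,e\rangle.
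\end{align*}
Take $V=\langle P,e\rangle$ and $f=|P|^{2}/(4\tau)-\langle Q,e\rangle$.
\end{proof}

\subsection{Proof of Proposition 1}

Scale the metric so that $B$ has radius $1$, which preserves the lower Ricci
bound, and scale $h$ so that $\fint_{B}|\nabla h|=1$. Write
$N=N(h,B)=\fint_{B}|S|$. By (\ref{mv}) we have $|\nabla h|\leq c$ on
$\frac12B$. Integrating Bochner's formula against the square of a Lipschitz
cut-off function then gives $\fint_{\frac14B}|S|^{2}\leq c$.

Choose a smooth domain $\Omega$ with $\frac18B\subset\Omega\subset\frac14B$,
and apply Lemma 1 with any $\tau>E(B)$. The bounds just obtained and the
Cauchy--Schwarz inequality give
\begin{equation}\label{Vf}
 \fint_{\Omega}|V|^{2}\leq c\tau^{2},\qquad\fint_{\Omega}|f|\leq c\tau.
\end{equation}
Solve in turn the two Dirichlet problems
$$ \Delta\phi=\dv V-f,\qquad\Delta\psi=\sgn\phi,\qquad
   \phi=\psi=0\ \mbox{ on }\partial\Omega. $$
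The first makes $w-\phi$ subharmonic. The second serves to estimate $\phi$.

As $B\neq X$, there is a point $p$ at distance $1$ from the centre of $B$.
By Laplacian comparison, $b=e^{-Ld(p,\cdot)}$ satisfies
$\Delta b\geq c^{-1}$ weakly on $\Omega$, for a suitable $L=L(n)>0$. The
maximum principle, applied to $cb\pm\psi$, gives $|\psi|\leq c$. Hence also
$\fint_{\Omega}|\nabla\psi|^{2}=-\fint_{\Omega}\psi\sgn\phi\leq c$. So by
(\ref{Vf}),
$$ \fint_{\Omega}|\phi|=\fint_{\Omega}\phi\,\Delta\psi
   =-\fint_{\Omega}\big(\langle V,\nabla\psi\rangle+f\psi\big)\leq c\tau. $$

Now apply (\ref{mv}) on $\frac18B$ to the subharmonic function
$(w-\phi)_{+}\leq|S|+\tau+|\phi|$. It shows that
$|S|\leq w\leq c(N+\tau)+\phi$ on $\frac1{16}B$. Thus for
$\lambda\leq1/16$,
$$ \fint_{\lambda B}|S|\leq c_{1}\big(N+\lambda^{-n}\tau\big), $$
where $c_{1}$ depends only on $n$, and in particular not on $\lambda$. Fix
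$\lambda\leq1/16$ with $c_{1}\lambda\leq1/4$. By (\ref{poin}),
$$ \fint_{\lambda B}|\nabla h|\geq1-c\lambda^{-n}N\geq\tfrac12, $$
provided that $N\leq\epsilon_{0}$ for a suitable $\epsilon_{0}(n)>0$.
Dividing, we get
$$ N(h,\lambda B)\leq\tfrac12N+2c_{1}\lambda^{1-n}\tau. $$
Letting $\tau$ decrease to $E(B)$ proves the proposition, with
$K=2c_{1}\lambda^{1-n}$. \qed

\section{Completion of proof: flat limit spaces}

It remains to prove Proposition 2. Let $Z\neq\bR^{n}$ be the limit of the
$L^{2}$-flat sequence. We first show that there is a point $z\in Z$ with
\begin{equation}\label{sing}
 \Vol B(z,r)<(1-\eta)\omega_{n}r^{n}\qquad\mbox{for all }r>0.
\end{equation}
If there is none, (A) applies at every point. So $Z$ is a manifold, and in
local harmonic co-ordinates the metrics converge in $C^{1,\alpha}$ to its
metric $g$. The elliptic system expressing $\Ric$ in these co-ordinates
passes to the limit. Thus $g$ is a weak solution of $\Ric=0$, and hence is
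smooth. The curvature tensors converge to that of $g$ as distributions and
tend to $0$ in $L^{2}$, so $g$ is flat. By (\ref{nc}) and (V), $Z$ has
Euclidean volume growth. A complete flat manifold with Euclidean volume
growth is $\bR^{n}$, contrary to our hypothesis.

By (S) we may assume that $u_{i}$ converges to the projection
$u:Z=\bR^{m}\times Y\to\bR^{m}$. Translations of $\bR^{m}$ are isometries of
$Z$, so we can choose $z$ in (\ref{sing}) with $u(z)=0$. Take $z_{i}\to z$
and fix $r>0$. By (V), $\Vol B(z_{i},r)<(1-\eta)\omega_{n}r^{n}$ for large
$i$. The sets $u_{i}(B(z_{i},r))$ converge in the Hausdorff sense to the
ball of radius $r$ about $0$ in $\bR^{m}$. So for large $i$ they lie in no
closed half-space with $0$ on its boundary, and their convex hulls contain
$0$. Hence $B(z_{i},r)$ is marked. This proves Proposition 2, and with it
Theorems 1 and 2. \qed

\end{document}
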